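\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{Two Dimensional Gross-Pitaevskii Dynamics\\ from a Logarithmic Counting Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jeblick, Leopold and Pickl that a condensate of $N$ bosons in the plane follows the cubic nonlinear Schr\"odinger equation. The proof covers the interactions $N^{-1+2\beta}W(N^\beta x)$ for every $\beta>0$, the interaction $e^{2N}V(e^Nx)$, and time dependent external fields. It uses no scattering solution, no correlated trial state and no sharp lower bound on the energy. The energy per particle only has to be bounded; it need not converge to the Gross-Pitaevskii energy.
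\end{abstract}

\noindent\textbf{MSC class:} 35Q55, 35Q41, 81V70\\
\textbf{Keywords:} Bose-Einstein condensation, Gross-Pitaevskii equation, counting method

\section{Introduction}

We study the time evolution of a condensate of $N$ bosons in $\R^2$. The state is a unit vector $\Psi_t$ in the space $L^2_s(\R^{2N})$ of permutation symmetric wave functions, and it evolves by
\begin{equation}\label{schr}
\im\partial_t\Psi_t=H_t\Psi_t,\qquad
H_t=\sum_{j=1}^N\big(-\Delta_j+A_t(x_j)\big)+\sum_{j<k}U(x_j-x_k).
\end{equation}
Here $A_t$ is a bounded external field. The pair potential $U$ comes from a fixed repulsive profile by one of two scalings, each with its own coupling constant $b$:
\begin{itemize}
\item the polynomial scaling $W_\beta(x)=N^{-1+2\beta}W(N^\beta x)$, with $b=\|W\|_1$;
\item the exponential scaling $V_N(x)=e^{2N}V(e^Nx)$, with $b=4\pi$.
\end{itemize}
Condensation means that the reduced density matrix $\gamma^{(1)}_{\Psi}=\Tr_{2,\dots,N}|\Psi\ra\la\Psi|$ tends to a rank one projection as $N\to\infty$. Jeblick, Leopold and Pickl \cite{JLP} proved that condensation persists in time, and that the condensate solves
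\begin{equation}\label{GP}
\im\partial_t\phi_t=\big(-\Delta+A_t+b|\phi_t|^2\big)\phi_t=:h^{GP}_t\phi_t .
\end{equation}
Our purpose is to give a short, self-contained proof of their theorem.

The value $4\pi$ can be understood as follows. In the relative coordinate of two particles, the wave function approximately satisfies $2\Delta\psi=V_N\psi$. It nearly vanishes at distance $e^{-N}$ and is harmonic further out. If it is normalized to one at a distance that is an inverse power of $N$, it therefore behaves like $N^{-1}\log(e^N|x|)$. Gauss' theorem then gives $N\int V_N\psi\approx4\pi$, whatever the profile $V$.

In three dimensions the Gross-Pitaevskii equation was first derived by Erd\H{o}s, Schlein and Yau \cite{ESY}. Later proofs are due to Pickl \cite{P2} and to Brennecke and Schlein \cite{BS}, among others, and \cite{BS} was substantially shortened by Brennecke and Kroschinsky \cite{BK}. In two dimensions, Kirkpatrick, Schlein and Staffilani \cite{KSS} treated $\beta<3/4$ for data of bounded energy per particle. The paper \cite{JLP} reached all $\beta>0$ and the exponential scaling by adapting \cite{P2}. Recently Reichmann \cite{R} obtained a norm approximation for all $\beta>0$ and data with a bounded expected number of excitations. Lee and Triay \cite{LT} carried the method of \cite{BK} over to anyons at the exponential scale.

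The proofs in \cite{JLP,BK,LT} share two substantial steps. They build the scattering solution into the functional that is propagated, and they bound the energy of the excitations by the difference between the many-body energy and the effective energy. We avoid both steps.
\begin{itemize}
\item The core of $V_N$ is smaller than any power of $N$. We can therefore afford the crude bound $\|H_t\Psi_t\|\le CN^2$ and treat the Schr\"odinger equation as an elliptic equation at fixed time. Testing it with an explicit logarithmic potential produces the constant $4\pi$.
\item We count excitations with a logarithmic weight. The time derivative of the resulting functional is controlled by the energy per particle alone, so no Gr\"onwall argument is needed.
\end{itemize}

Several tools are borrowed, although we prove them in the form we need. Weighted counting functionals are due to Pickl \cite{P1}. The symmetrization inequality in Lemma~\ref{basic}(c) and the smearing of a potential by integration by parts are taken from \cite{P2,JLP}. An energy cutoff on the initial state is used in \cite{ESY}. Trading a hard potential for a soft one goes back to Dyson; see \cite{LY} for two dimensions. The logarithmic weight is modelled on the functional of Crippa and De Lellis \cite{CDL} for flows of Sobolev vector fields. Tolerating a logarithmic loss in the Sobolev inequality is an idea from the theory of the planar nonlinear Schr\"odinger equation \cite{BG,O}, which also appears in \cite{R}.

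\section{Main result}

We write $\mathcal E(\Psi_0)=N^{-1}\la\Psi_0,H_0\Psi_0\ra$ for the initial energy per particle.

\begin{theorem}\label{main}
Let $T>0$, and let $A_t=A_0+\int_0^t\dot A_s\,ds$ be real valued, with $A_0\in L^\infty(\R^2)$ and $\int_0^T\|\dot A_s\|_\infty\,ds<\infty$. Let $W,V\in L^\infty(\R^2)$ be nonnegative, radial and compactly supported, with $V\neq0$. Consider either of the cases
\begin{itemize}
\item[(a)] $U=W_\beta$ for some $\beta>0$, and $b=\|W\|_1$;
\item[(b)] $U=V_N$, and $b=4\pi$.
\end{itemize}
Let $\phi\in C([0,T],H^2(\R^2))$ solve \eqref{GP} with $\|\phi_0\|=1$. Let $\Psi_t$ solve \eqref{schr} with a normalized initial datum $\Psi_0\in L^2_s(\R^{2N})\cap H^2(\R^{2N})$ such that
\[
\lim_{N\to\infty}\Tr\big|\gamma^{(1)}_{\Psi_0}-|\phi_0\ra\la\phi_0|\big|=0,
\qquad \sup_N\mathcal E(\Psi_0)<\infty .
\]
Then
\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\Tr\big|\gamma^{(1)}_{\Psi_t}-|\phi_t\ra\la\phi_t|\big|=0 .
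\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item This contains both parts of \cite[Theorem 2.1]{JLP}. That theorem makes the stronger assumptions that $\phi_t\in H^3$ and that $\mathcal E(\Psi_0)$ converges to the Gross-Pitaevskii energy of $\phi_0$. Its hypotheses on $A_t$ and $\phi_t$ are written for each $t$ but are used on bounded time intervals, since the norms are integrated in time. We have made this explicit.
\item A remark following the theorem in \cite{JLP} adds a rate $N^{-\delta}$ for data that converge at a power rate. We do not recover that addendum, because the gain in our final step is only logarithmic.
\end{enumerate}

\section{Organization of the proof}

\begin{definition}
Let $p_j$ be the projection $|\phi_t\ra\la\phi_t|$ acting on the variable $x_j$, and let $q_j=1-p_j$. Put
\[
\cN=\sum_{j=1}^Nq_j,\qquad \cN'=\sum_{j=2}^Nq_j .
\]
For a parameter $0<\eps<1/2$, define
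\[
G=(\eps+\cN'/N)^{-1},\qquad \chi=p_1G\Psi_t .
\]
\end{definition}

The operator $G$ does not act on $x_1$. The function $\chi$ has the form $\phi_t(x_1)\xi(x_2,\dots,x_N)$ with $\xi$ symmetric. For a normalized symmetric $\Psi$ we have $\|q_1\Psi\|^2=\la\Psi,\cN\Psi\ra/N$ and
\begin{equation}\label{trace}
\|q_1\Psi\|^2\le\Tr\big|\gamma^{(1)}_{\Psi}-|\phi_t\ra\la\phi_t|\big|\le2\|q_1\Psi\| .
\end{equation}
The first inequality follows by taking the expectation in $\phi_t$. For the second, the pure states $\Psi$ and $p_1\Psi/\|p_1\Psi\|$ have trace distance $2\|q_1\Psi\|$, and a partial trace does not increase this distance.

We shall define a functional $\alpha$ which is at least $\log(1/\eps)\|q_1\Psi_t\|^2$, and whose time derivative is at most $C\sqrt{\log(1/\eps)}$ for large $N$. The theorem then follows by letting first $N\to\infty$ and then $\eps\to0$. The steps are as follows.
\begin{enumerate}
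\item Section~\ref{pre} contains the a priori bounds and some elementary inequalities.
\item Section~\ref{mic} replaces $V_N$, in its matrix element between $\Psi_t$ and $\chi$, by a potential of range $N^{-6}$. This is the only step specific to case (b).
\item Section~\ref{pf} defines $\alpha$, expresses its derivative through that matrix element, and proves the theorem.
\item Section~\ref{est} supplies the estimate of the matrix element used in Section~\ref{pf}.
\end{enumerate}

\section{Preliminaries}\label{pre}

\begin{notation}
Constants $C$ do not depend on $N$, $\eps$ or $t\in[0,T]$. We always take $N$ large depending on $\eps$; in particular $\eps N>1$. The symbol $o(1)$ denotes a quantity that tends to zero as $N\to\infty$ with $\eps$ fixed, uniformly in $t\in[0,T]$. We usually drop the index $t$. The norm without index is the $L^2$ norm, and
\[
K_{jk}=K(x_j-x_k),\qquad
\|\Omega\|_{(j)}^2=\|\Omega\|^2+\|\nabla_j\Omega\|^2,\qquad
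\sigma^{(s)}=\frac{\mathbf 1_{\{|x|<s\}}}{\pi s^2}.
\]
In both cases $\|U\|_1\le C$. Moreover $\|\phi\|_\infty\le C\|\phi\|_{H^2}\le C$.
\end{notation}

\begin{lemma}\label{apriori}
It suffices to prove Theorem~\ref{main} for solutions that satisfy
\begin{equation}\label{ap}
\|\nabla_1\Psi_t\|\le C,\qquad \|U_{12}^{1/2}\Psi_t\|\le CN^{-1/2},\qquad \|H_t\Psi_t\|\le CN^2
\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\mathbf 1(H_0\le N^2)$. Since $H_0\ge-CN$ and $\la\Psi_0,H_0\Psi_0\ra\le CN$, Markov's inequality gives $\|(1-P)\Psi_0\|^2\le C/N$. Replace $\Psi_0$ by the symmetric function $P\Psi_0/\|P\Psi_0\|$. By unitarity this changes $\Psi_t$ by $o(1)$ in norm, and hence $\gamma^{(1)}_{\Psi_t}$ by $o(1)$ in trace norm. The new datum satisfies $\la\Psi_0,H_0\Psi_0\ra\le CN$ and $\|H_0\Psi_0\|\le N^2$.

Let $\mathcal U(t,s)$ be the unitary propagator of \eqref{schr}, which preserves $H^2$. Differentiating \eqref{schr} in time gives the standard identity
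\[
H_t\Psi_t=\mathcal U(t,0)H_0\Psi_0+\int_0^t\mathcal U(t,s)\dot H_s\Psi_s\,ds,
\qquad \|\dot H_s\|_\op\le N\|\dot A_s\|_\infty .
\]
Taking norms proves the third bound in \eqref{ap}. Taking the scalar product with $\Psi_t$ gives $\la\Psi_t,H_t\Psi_t\ra\le CN$. The first two bounds follow, because $U\ge0$, $A_t$ is bounded and $\Psi_t$ is symmetric.
\end{proof}

From now on we assume \eqref{ap}.

\begin{lemma}\label{basic}
Let $K$ be a function on $\R^2$, let $\Omega,\Theta\in L^2(\R^{2N})$, and let $j\in\{1,2\}$.
\begin{itemize}
\item[(a)] $\|K_{12}p_j\|_\op=\|p_jK_{12}\|_\op\le C\|K\|$ for real $K$.
\item[(b)] For $s\in\{4/3,2\}$,
\[
|\la\Omega,K_{12}\Theta\ra|\le C\|K\|_s\|\Omega\|_{(j)}\|\Theta\|_{(j)},
\qquad
\|K_{12}\Theta\|\le C\|K\|_4\|\Theta\|_{(j)} .
\]
\item[(c)] Let $\Omega$ and $\Theta$ be symmetric in $x_2,\dots,x_N$. Let $O_{12}$ be a bounded operator acting on $(x_1,x_2)$, and let $O_{1k}$ be its copy acting on $(x_1,x_k)$. Then
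\[
|\la\Omega,O_{12}\Theta\ra|^2\le\|\Omega\|^2\Big(|\la O_{12}\Theta,O_{13}\Theta\ra|+\frac{\|O_{12}\Theta\|^2}{N-1}\Big).
\]
\end{itemize}
The same bounds hold for vector valued functions.
\end{lemma}

\begin{proof}
Part (a) follows from $\int|K(x-y)|^2|\phi(x)|^2dx\le\|\phi\|_\infty^2\|K\|^2$. For the first bound in (b), apply H\"older's inequality and the embedding $H^1(\R^2)\subset L^4\cap L^8$ in $x_j$, and then the Cauchy-Schwarz inequality in the other variables. The second bound is the first one for $|K|^2$ and $s=2$. For (c), symmetry gives $\la\Omega,O_{12}\Theta\ra=(N-1)^{-1}\la\Omega,\sum_{k\ge2}O_{1k}\Theta\ra$. Apply the Cauchy-Schwarz inequality and expand the squared norm of the sum.
\end{proof}

Writing $U=U^{1/2}U^{1/2}$, we obtain from (a) and \eqref{ap} that
\begin{equation}\label{pU}
\|p_1(\theta U)_{12}\Psi\|\le CN^{-1/2}\|\theta\|_\infty\qquad\text{for every bounded real function }\theta .
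\end{equation}

\begin{lemma}\label{chi}
For all $1\le j\le N$, $2\le k<l\le N$ and $3\le m\le N$, each of the norms
\[
\|\chi\|_{(1)},\qquad\|\nabla_j\chi\|_{(1)},\qquad\|U_{kl}^{1/2}\chi\|_{(1)},\qquad
\|\chi\|_{(2)},\qquad\|U_{1m}^{1/2}\chi\|_{(2)}
\]
is at most $C/\eps$.
\end{lemma}

\begin{proof}
Clearly $\|\chi\|\le\|G\|_\op\le1/\eps$. Let $S$ be either $\nabla_j$ with $j\ge2$, or $U_{kl}^{1/2}$. The resolvent identity gives
\[
[S,G]=N^{-1}G\Big[S,\sum_{i\ge2}p_i\Big]G .
\]
At most two indices $i$ contribute. Each contributes a commutator of norm at most $C$, by $\|\nabla\phi\|\le C$ or by Lemma~\ref{basic}(a). Since $S$ commutes with $p_1$,
\[
\|S\chi\|\le\eps^{-1}\|S\Psi\|+CN^{-1}\eps^{-2}\le C/\eps .
\]
This bounds the fourth norm. It also bounds the first three, because $\chi$ depends on $x_1$ only through the factor $\phi\in H^2$. Finally, $U_{1m}^{1/2}p_1$ has norm at most $C$ and commutes with $\nabla_2$, so the fifth norm is at most $C$ times the fourth.
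\end{proof}

\section{Microscopic structure in two dimensions}\label{mic}

The only information we need about the two-body problem is the formula for the potential of a radial charge.

\begin{lemma}\label{newton}
Let $\rho$ be bounded, real, radial and supported in $\{|x|\le s\}$, with $\int\rho=0$ and $\|\rho\|_1\le C$. Define
\[
Q(\tau)=\int_{|y|<\tau}\rho(y)\,dy,\qquad h(x)=\frac1{2\pi}\int_{|x|}^\infty Q(\tau)\,\frac{d\tau}{\tau}.
\]
Then $h\in W^{2,\infty}(\R^2)$ is supported in $\{|x|\le s\}$, it solves $-\Delta h=\rho$, and
\[
|\nabla h(x)|\le C\min\big\{|x|^{-1},\|\rho\|_\infty|x|\big\},\qquad
\|h\|_4+\|\nabla h\|_{4/3}\le C\sqrt s .
\]
\end{lemma}

\begin{proof}
We have $Q(\tau)=0$ for $\tau\ge s$, and $|Q(\tau)|\le\min\{\|\rho\|_1,\pi\|\rho\|_\infty\tau^2\}$. The field $\nabla h(x)=-Q(|x|)x/(2\pi|x|^2)$ is Lipschitz and has divergence $-\rho$. For $|x|\le s$ we have $|h(x)|\le C\log(s/|x|)$. The norm bounds follow by integration.
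\end{proof}

\begin{lemma}\label{core}
Let $U=V_N$ and $r=N^{-6}$. Then
\[
(N-1)\la\Psi,U_{12}\chi\ra=4\pi\la\Psi,\sigma^{(r)}_{12}\chi\ra+o(1).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{newton} with $\rho=U/\|V\|_1-\sigma^{(r)}$ and $s=r$. Let $V$ be supported in $\{|x|\le R\}$. Then $|Q(\tau)|\le Ce^{2N}\tau^2$ for $\tau\le Re^{-N}$, while $Q(\tau)=1-\tau^2/r^2$ for $Re^{-N}\le\tau\le r$. On the support of $U$ we therefore have $2\pi h=\log(re^N/R)+O(1)=N+O(\log N)$. Consequently
\begin{equation}\label{key}
2\rho+hU=\frac{N-1}{2\pi}\,U-2\sigma^{(r)}+\theta U,\qquad\text{with }\|\theta\|_\infty\le C\log N .
\end{equation}

Now test $H\Psi$ with $h_{12}\chi$. In the kinetic term, the derivatives that fall on $h$ produce $\la(\nabla_1-\nabla_2)\Psi,(\nabla h)_{12}\chi\ra$. Integrating this by parts once more, we get
\begin{align*}
\la H\Psi,h_{12}\chi\ra={}&\la\Psi,(2\rho+hU)_{12}\chi\ra-\la\Psi,(\nabla h)_{12}\cdot(\nabla_1-\nabla_2)\chi\ra\\
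&+\sum_j\Big(\la\nabla_j\Psi,h_{12}\nabla_j\chi\ra+\la A(x_j)\Psi,h_{12}\chi\ra\Big)
+\sum_{\substack{j<k\\(j,k)\ne(1,2)}}\la U_{jk}^{1/2}\Psi,h_{12}U_{jk}^{1/2}\chi\ra .
\end{align*}
By Lemmas~\ref{basic}(b), \ref{chi} and~\ref{newton}, the term containing $\nabla h$ is at most $C\sqrt r/\eps$. By the same lemmas, $\|h_{12}\Theta\|\le C\sqrt r/\eps$ whenever $\Theta$ is $\chi$, $\nabla_j\chi$, or $U_{jk}^{1/2}\chi$ with $(j,k)\ne(1,2)$. Here we use the norm $\|\cdot\|_{(2)}$ for $U_{1k}^{1/2}\chi$ and the norm $\|\cdot\|_{(1)}$ otherwise. In view of \eqref{ap}, the left hand side and both sums are bounded by $CN^2\sqrt r/\eps=C/(\eps N)$. Hence
\[
\la\Psi,(2\rho+hU)_{12}\chi\ra=o(1).
\]
Insert \eqref{key}. By \eqref{pU} and $\chi=p_1\chi$, the term $\theta U$ contributes at most $C\eps^{-1}N^{-1/2}\log N=o(1)$. Multiplying by $2\pi$ proves the lemma.
\end{proof}

\section{Proof of the Theorem}\label{pf}

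\subsection{Choosing the weight}

The following computation motivates the weight and is not used in the proof. If $u$ is a second solution of \eqref{GP} and $\eta=u-\phi$, the Gagliardo-Nirenberg inequality gives
\[
\frac{d}{dt}\|\eta\|^2\le C\big(\|\eta\|^2+\|\eta\|_3^3\big)\le C\big(1+\|\nabla\eta\|\big)\|\eta\|^2 .
\]
A many-body state resembles a mixture of such solutions, whose kinetic energy is bounded only on average. Averaging the inequality does not give a closed estimate for $\|\eta\|^2$. It does bound the average of $\frac d{dt}\log(\eps+\|\eta\|^2)$.

\begin{definition}
For $k\in\mathbb N_0$ let $D(k)=(\eps N+k)^{-1}$ and $F(k)=\sum_{j=0}^{k-1}D(j)$. Define
\[
\alpha(t)=\la\Psi_t,F(\cN)\Psi_t\ra .
\]
\end{definition}

For $0\le k\le N$, comparison with an integral and concavity of the logarithm give
\[
\frac{k}{\eps N}\ge F(k)\ge\log\Big(1+\frac k{\eps N}\Big)\ge\frac kN\log\frac1\eps .
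\]
Therefore
\begin{equation}\label{equiv}
\log(1/\eps)\,\|q_1\Psi_t\|^2\le\alpha(t)\le\eps^{-1}\|q_1\Psi_t\|^2 .
\end{equation}

\begin{lemma}\label{deriv}
We have $\dot\alpha=2\Gamma+o(1)$, where
\[
\Gamma=\Ima\big\la\Psi,\big((N-1)U_{12}-b|\phi(x_1)|^2\big)\chi\big\ra .
\]
\end{lemma}

\begin{proof}
The operator $F(\cN)$ is a polynomial in the $p_j$, and $\im\partial_tp_j=[h^{GP}_j,p_j]$. Hence $\dot\alpha=\im\la\Psi,[H-\sum_jh^{GP}_j,F(\cN)]\Psi\ra$. The kinetic and external terms cancel, and symmetry gives
\[
\dot\alpha=-N(N-1)\Ima\la\Psi,U_{12}F(\cN)\Psi\ra+2Nb\Ima\la\Psi,|\phi(x_1)|^2F(\cN)\Psi\ra .
\]
The following identities are checked on the joint eigenspaces of $p_1$ and $p_2$:
\begin{align*}
F(\cN)&=F(\cN+p_1+p_2)-(p_1+p_2)D(\cN)-p_1p_2\big(D(\cN+1)-D(\cN)\big),\\
F(\cN)&=F(\cN+p_1)-p_1D(\cN).
\end{align*}
Insert them into the first and the second term of $\dot\alpha$, respectively. The operator $F(\cN+p_1+p_2)$ acts on neither $x_1$ nor $x_2$, and $F(\cN+p_1)$ does not act on $x_1$. Their contributions are thus real and drop out.

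By symmetry, $p_1D(\cN)$ and $p_2D(\cN)$ contribute equally to the first term. Since $Np_1D(\cN)\Psi=\chi$, the terms with a single projection add up to $2\Gamma$. Finally, $|D(k+1)-D(k)|\le(\eps N)^{-2}$. By \eqref{pU}, the term with $p_1p_2$ is at most $\eps^{-2}\|p_1U_{12}\Psi\|=o(1)$.
\end{proof}

\subsection{Integrating in time}

\begin{lemma}\label{Gamma}
$|\Gamma|\le C\sqrt{\log(1/\eps)}+o(1)$.
\end{lemma}

This is proved in Section~\ref{est}.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{trace}, \eqref{equiv} and the initial condensation, $\alpha(0)=o(1)$. Lemmas~\ref{deriv} and~\ref{Gamma} then give $\alpha(t)\le C\sqrt{\log(1/\eps)}+o(1)$ on $[0,T]$. Using \eqref{equiv} again,
\[
\limsup_{N\to\infty}\ \sup_{0\le t\le T}\|q_1\Psi_t\|^2\le\frac{C}{\sqrt{\log(1/\eps)}} .
\]
The left hand side does not depend on $\eps$, so it is zero. The theorem follows from \eqref{trace}.
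\end{proof}

\section{Rigorous estimates}\label{est}

Set $\ell=\eps^2$ and $\sigma=\sigma^{(\ell)}$. Note that $\sigma$ does not depend on $N$. Lemma~\ref{Gamma} is the sum of the two estimates below.

\subsection{Smearing out the potential}

\begin{lemma}\label{smear}
$\big|\la\Psi,((N-1)U-b\sigma)_{12}\chi\ra\big|\le C+o(1)$.
\end{lemma}

\begin{proof}
Let $M=NW_\beta$ in case (a), and $M=4\pi\sigma^{(r)}$ with $r=N^{-6}$ in case (b). Then
\[
(N-1)\la\Psi,U_{12}\chi\ra=\la\Psi,M_{12}\chi\ra+o(1),
\]
by \eqref{pU} in case (a) and by Lemma~\ref{core} in case (b). In both cases $M$ is radial and nonnegative, has integral $b$, and is bounded by a fixed power of $N$. For large $N$ it is supported in $\{|x|\le\ell\}$.

Apply Lemma~\ref{newton} with $\rho=M-b\sigma$ and $s=\ell$, and write $E=\nabla h$. That lemma and its pointwise bound give
\[
\|E\|_{4/3}\le C\sqrt\ell=C\eps,\qquad \|E\|^2\le C\log N .
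\]
An integration by parts in $x_1$ yields
\[
\la\Psi,\rho_{12}\chi\ra=\la\Psi,E_{12}\cdot\nabla_1\chi\ra+\la\nabla_1\Psi,E_{12}\chi\ra .
\]
By Lemmas~\ref{basic}(b) and~\ref{chi}, the first term is at most $C\|E\|_{4/3}/\eps\le C$.

To the second term we apply Lemma~\ref{basic}(c) with $O_{12}=E_{12}$, recalling that $\|\nabla_1\Psi\|\le C$. By Lemma~\ref{basic}(a), the diagonal part satisfies
\[
\frac{\|E_{12}\chi\|^2}{N-1}\le\frac{C\log N}{\eps^2N}=o(1).
\]
In the off-diagonal part, write $\chi=\phi(x_1)\xi$, bound $|\phi|^2$ by a constant and integrate over $x_1$. Lemma~\ref{basic}(b), Young's inequality and Lemma~\ref{chi} then give
\[
|\la E_{12}\chi,E_{13}\chi\ra|\le C\big\la\chi,(|E|*|E|)_{23}\chi\big\ra
\le C\big\||E|*|E|\big\|\,\|\chi\|_{(2)}^2\le C\|E\|_{4/3}^2\,\eps^{-2}\le C .\qedhere
\]
\end{proof}

\subsection{Estimate for the smeared potential}

\begin{lemma}\label{mf}
Let $Z=\sigma_{12}-|\phi(x_1)|^2$. Then $|\Ima\la\Psi,Z\chi\ra|\le C\sqrt{\log(1/\eps)}+o(1)$.
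\end{lemma}

\begin{proof}
We first distribute the weight over both factors. Put
\[
\Omega=q_1G^{1/2}\Psi,\qquad\Theta=p_1G^{1/2}\Psi .
\]
Both functions are symmetric in $x_2,\dots,x_N$. The operator $G^{1/2}$ differs in norm by at most $\eps^{-3/2}/N$ from $(\eps+N^{-1}\sum_{j\ge3}q_j)^{-1/2}$, which commutes with $Z$. Since $\|Z\|_\op$ is bounded uniformly in $N$, we have $\|[Z,G^{1/2}]\|_\op=o(1)$. Thus $\la\Psi,Z\chi\ra=\la\Omega+\Theta,Z\Theta\ra+o(1)$. As $\la\Theta,Z\Theta\ra$ is real,
\[
\Ima\la\Psi,Z\chi\ra=\Ima\la\Omega,Z\Theta\ra+o(1).
\]

We claim that
\begin{equation}\label{weights}
\|\Theta\|\le\eps^{-1/2},\qquad\|\Omega\|\le1,\qquad\|q_2\Theta\|+\|q_2\Omega\|_{(1)}\le C .
\end{equation}
The first bound is clear. For the second, $\cN'=\cN-1$ on the range of $q_1$, so symmetry and $\eps N>1$ give
\[
\|\Omega\|^2=\Big\la\Psi,\frac{\cN}{\eps N-1+\cN}\Psi\Big\ra\le1 .
\]
For the third, every $\Lambda$ that is symmetric in $x_2,\dots,x_N$ satisfies
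\[
\|q_2G^{1/2}\Lambda\|^2=\frac{\la\Lambda,\cN'G\Lambda\ra}{N-1}\le2\|\Lambda\|^2 .
\]
Apply this to $p_1\Psi$, $q_1\Psi$ and $\nabla_1q_1\Psi$, and note that $\|\nabla_1q_1\Psi\|\le\|\nabla_1\Psi\|+\|\nabla\phi\|\le C$.

Now insert $1=p_2+q_2$ on both sides of $Z$ in $\la\Omega,Z\Theta\ra$. The term $|\phi(x_1)|^2$ drops out of $p_2Zq_2$ and $q_2Zp_2$. Lemma~\ref{basic}(a), applied twice to $\sigma^{1/2}$, gives $\|p_2\sigma_{12}p_1\|_\op\le C$. We estimate the four resulting terms using \eqref{weights} and $\Theta=p_1\Theta$.

\emph{The term $p_2Zp_2$.} This operator equals $p_2f(x_1)$ with $f=\sigma*|\phi|^2-|\phi|^2$. Since $\sigma$ is a probability density supported in $\{|x|\le\ell\}$, we have $\|f\|\le\ell\|\nabla|\phi|^2\|\le C\ell$. Hence
\[
|\la\Omega,p_2Zp_2\Theta\ra|\le\|\Omega\|\,\|f\phi\|\,\|\Theta\|\le C\ell\eps^{-1/2}\le C .
\]

\emph{The term $p_2Zq_2$.} We have
\[
|\la\Omega,p_2Zq_2\Theta\ra|\le\|\Omega\|\,\|p_2\sigma_{12}p_1\|_\op\|q_2\Theta\|\le C .
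\]

\emph{The term $q_2Zp_2$.} Apply Lemma~\ref{basic}(c) with $O_{12}=q_2\sigma_{12}p_2$. The diagonal part is $o(1)$, because $\sigma$ is bounded uniformly in $N$. The operators $O_{12}^*$ and $O_{13}$ commute, since they act on their only common variable $x_1$ by multiplication. Therefore
\[
|\la O_{12}\Theta,O_{13}\Theta\ra|=|\la O_{13}^*\Theta,O_{12}^*\Theta\ra|\le\|p_2\sigma_{12}p_1q_2\Theta\|^2\le C .
\]
It follows that $|\la\Omega,q_2Zp_2\Theta\ra|\le C+o(1)$.

\emph{The term $q_2Zq_2$.} The part with $|\phi(x_1)|^2$ is at most $C\|\Omega\|\|q_2\Theta\|\le C$. For the part with $\sigma$, splitting the Fourier integral at $|k|=1/\ell$ gives
\[
\|\sigma\|_{H^{-1}}^2\le C\|\sigma\|_1^2\int_{|k|<1/\ell}\frac{dk}{1+|k|^2}+\ell^2\|\sigma\|^2\le C\log(1/\ell).
\]
For $u\in H^1(\R^2)$ we have $\||u|\|_{H^1}\le\|u\|_{H^1}$. Hence, for every $y\in\R^2$,
\[
\Big|\int\overline{\phi(x)}\,\sigma(x-y)u(x)\,dx\Big|\le\|\phi\|_\infty\int\sigma(x-y)|u(x)|\,dx\le C\sqrt{\log(1/\ell)}\,\|u\|_{H^1}.
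\]
Apply this to $q_2\Omega$ in the variable $x_1$ with $y=x_2$, and integrate the square over $x_2,\dots,x_N$. This yields
\[
|\la q_2\Omega,\sigma_{12}q_2\Theta\ra|\le\|p_1\sigma_{12}q_2\Omega\|\,\|q_2\Theta\|
\le C\sqrt{\log(1/\ell)}\,\|q_2\Omega\|_{(1)}\le C\sqrt{\log(1/\eps)} .
\]
Adding the four terms proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Gamma}]
Write $(N-1)U_{12}-b|\phi(x_1)|^2=((N-1)U-b\sigma)_{12}+bZ$ and apply Lemmas~\ref{smear} and~\ref{mf}. Since $\eps<1/2$, constants can be absorbed into $C\sqrt{\log(1/\eps)}$.
\end{proof}

\end{document}
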